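# The lifetime of a metastable state in the Caldeira–Leggett model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imaginary-time computation of Caldeira and Leggett predicts that a quantum particle coupled to a bath of oscillators leaves a metastable well after a time of order $e^{B/\hbar}$, where $B$ is the action of a nonlocal bounce. Does the Schrödinger equation produce this exponent? Does it persist when the bath becomes continuous and has no spectral gap?

We answer both questions positively, for smooth potentials and Ohmic or super-Ohmic baths of any fixed strength, with a high-frequency cutoff. We prove matching upper and lower bounds on the exponent of the lifetime in real time. The bounds are uniform in the number of oscillators, so the thermodynamic limit can be taken before $\hbar\to0$. The proof combines an effective potential for finitely many collective variables, an eikonal inequality for an averaged Hopf–Cole transform, and a Carleman estimate whose weight vanishes on the exit surface of the barrier.

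**Key-Words:** dissipative tunnelling, metastability, semiclassical limit, eikonal equation, Agmon distance, Carleman estimates

**AMS Class. No:** 81Q20, 81S22, 35B25, 35Q41

## 1. Introduction

A quantum particle in a metastable well leaves it by tunnelling. In a macroscopic device such as a Josephson junction [14], the particle is also subject to friction. How long does it then stay in the well? Caldeira and Leggett [7, 8] represented friction by a bath of harmonic oscillators. They predicted a zero-temperature lifetime $e^{B/\hbar}$, where $B$ is a saddle value of a nonlocal Euclidean action. Their formula underlies the theory of dissipative tunnelling (see [3] for a recent account). It is obtained, following [9, 17], from a formal evaluation of the imaginary part of a free energy. To our knowledge it has not been derived from the Schrödinger equation.

In a fixed dimension the question belongs to the theory of shape resonances [11]. The widths of the lowest resonances are known for analytic potentials [16] and for smooth ones [15], under geometric assumptions. Lower bounds with a non-optimal exponent hold in general [6], and optimal ones for excited resonances are proved in [12] under a condition on the resonant state. The constants in these results depend on the dimension. In infinite dimension, the splitting of a double well is estimated in [2, 5] for models whose wells have a spectral gap. An Ohmic bath has infinitely many modes and no gap, so none of these results applies to it.

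The particle has position $q\in\mathbb R$ and the oscillators have positions $x\in\mathbb R^n$. With $z=(q,x)$, $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$ and $g\in\mathbb R^n\setminus\{0\}$, the Hamiltonian is

$$
H=-\frac{\hbar^2}{2}\Delta_z+U(z)-\frac\hbar2\operatorname{tr}\Omega,\qquad U(z)=V(q)+\frac12|Az|^2,\qquad Az=\Omega(x-qg). \tag{1.1}
$$

We describe the bath by the measure $\nu=\sum_k g_k^2\omega_k^2\,\delta_{\omega_k}$. The spectral density of [8] is $\frac\pi2\omega\,\nu(d\omega)$. Given constants $\eta,\omega_c>0$, we call the bath *admissible* if

$$
0<\omega_k\le\omega_c\ \text{ for all }k,\qquad \nu((0,\sigma])\le\frac{2\eta}{\pi}\sigma\ \text{ for all }\sigma>0. \tag{1.2}
$$

There is no restriction on $n$ or on the lowest frequency, and $\eta$ need not be small.

We assume that $V$ is smooth and that, for some $q_0>0$,

$$
V(0)=0,\quad V''(0)>0,\quad V>0\text{ on }(-\infty,q_0)\setminus\{0\},\quad V(q_0)=0,\quad V'<0\text{ on }[q_0,\infty). \tag{1.3}
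$$

At infinity we assume, for some $K>0$,

$$
V''\text{ is bounded},\qquad \liminf_{q\to-\infty}V(q)/q^2>0,\qquad V''(q)=-K\ \text{ for large }q. \tag{1.4}
$$

Then $H$ is essentially self-adjoint on $C_c^\infty$ by the Faris–Lavine theorem [21, Theorem X.38].

To prepare the particle in the well, fix a smooth potential $V_c$ whose second derivative lies between two positive constants, with $V_c=V$ on some interval $[-2a,2a]$. Let $H_c$ be (1.1) with $V_c$ in place of $V$. Let $\psi_0$ be its normalized ground state and $E_0$ its ground energy. The probability that the particle has not crossed the barrier at time $t$ is

$$
P(t)=\big\|\mathbf 1_{\{q\le q_0\}}\,e^{-itH/\hbar}\psi_0\big\|^2 .
$$

The Caldeira–Leggett action of $q\in H^1(\mathbb R)$ is

$$
I_\nu(q)=\int\Big(\frac12\dot q^2+V(q)\Big)d\tau+\frac1{4\pi}\int\Sigma_\nu(\zeta)\,|\hat q(\zeta)|^2d\zeta,\qquad \Sigma_\nu(\zeta)=\int\frac{\zeta^2\,\nu(d\omega)}{\zeta^2+\omega^2},
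$$

where $\hat q(\zeta)=\int q(\tau)e^{-i\zeta\tau}d\tau$. For $\nu=\frac{2\eta}\pi d\omega$ on $(0,\infty)$, the last term is the familiar $\frac\eta{4\pi}\iint\frac{(q(\tau)-q(\tau'))^2}{(\tau-\tau')^2}d\tau d\tau'$. The bounce action is the mountain-pass level

$$
B(\nu)=\inf\max_{t\in[0,1]}I_\nu(q_t), \tag{1.5}
$$

the infimum being over continuous paths in $H^1(\mathbb R)$ that start at $0$ and end in $\{I_\nu<0\}$. We need neither uniqueness nor non-degeneracy of the bounce.

**Theorem 1.1.** *Assume (1.3)–(1.4). For every $\delta>0$ there are $c,\hbar_0>0$ such that, for all $\hbar\le\hbar_0$ and all admissible baths,*

*(i) $P(t)\ge1-e^{-c/\hbar}$ for $0\le t\le e^{(B(\nu)-\delta)/\hbar}$;*

*(ii) $\displaystyle\frac1T\int_{t_0}^{t_0+T}P(t)\,dt\le e^{-c/\hbar}$ for all $t_0\ge0$ and $T\ge e^{(B(\nu)+\delta)/\hbar}$.*

Since $c$ and $\hbar_0$ do not depend on the bath, we can pass to a continuum. Define the half-life $T_{1/2}(\hbar,\nu)=\inf\{t\ge0:P(t)\le\frac12\}$.

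**Theorem 1.2.** *Assume (1.3)–(1.4), and let $\nu_n$ be admissible baths that converge weakly to a measure $\nu$. Then*

$$
\lim_{\hbar\to0}\ \limsup_{n\to\infty}\big|\hbar\log T_{1/2}(\hbar,\nu_n)-B(\nu)\big|=0 .
$$

There are three difficulties.

First, the zero-point fluctuations of $U$ diverge with $n$. As in the Born–Oppenheimer method, we keep a bounded number of collective variables and replace the others by their lowest eigenvalue. The exponent is then read from an eikonal equation with an effective potential.

Second, a wave that has crossed the barrier might cancel instead of escaping. We exclude this by a Carleman estimate. Such estimates were applied to widths in [6, 12]. The new point is an explicit weight that vanishes on the whole exit surface and is convex along all zero-energy trajectories in a large region beyond it. This removes the need for analyticity.

Third, the well has no spectral gap. We separate the modes of exponentially small frequency, and we obtain a lower bound under the barrier from the positivity of the remaining ground state. Positivity is used for this purpose in [22]. Our dimension-free version relies on an entropy interpolation in the spirit of [18].

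Section 2 introduces the effective potential and identifies $B$. Section 3 estimates approximate eigenfunctions beyond the barrier, and Section 4 treats the well. Theorems 1.1 and 1.2 are proved in Sections 5 and 6. Section 7 gives an example and states the limits of the results.

## 2. The effective potential and the bounce action

Below, $c$ and $C$ denote positive constants that depend only on $V,V_c,\eta,\omega_c$. Constants $c_*,C_*$ may also depend on the auxiliary parameters $\delta,\alpha,\beta,\varepsilon,R_2$. These parameters are fixed first, and $\hbar$ is always small in terms of them. No constant or threshold depends on the bath.

By (1.2), $|\Omega g|\le C$, $\|A\|\le C$ and $\Sigma_\nu(\zeta)\le\eta|\zeta|$. Fix $q_1\in(2a,q_0)$ with $V'<0$ on $[q_1,\infty)$, and fix $0<\beta_*<V(q_1)$. Then

$$
V\ge cq^2\ \ (q\le q_1),\qquad V'\le-c(1+q)\ \ (q\ge q_1),\qquad |V|\le Cq^2. \tag{2.1}
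$$

Let $Q$ be an orthogonal projection of rank $m$ in $\mathbb R^n$. We call $\mathcal S=\mathbb R\times\Omega\operatorname{Ran}Q$ the slow space. We write $z=s+s'\in\mathcal S\oplus\mathcal S^\perp$ and $p=-i\hbar\nabla_s$. Since $QA$ vanishes on $\mathcal S^\perp$, the effective potential

$$
U_Q=V(q)+\tfrac12|QAz|^2
$$

depends only on $s$. Subsets of $\mathcal S$ are identified with the cylinders over them.

**Lemma 2.1.** *We have $H=\frac12|p|^2+U_Q(s)+\mathcal N-\hbar c_Q$, where $0\le c_Q\le m\omega_c/2$ and $\mathcal N=\mathcal N(s)\ge0$ acts in $s'$. For every $\xi\in\mathbb R^n$,*

$$
\langle\xi,(1-Q)Az\rangle^2\le|\xi|^2(2\mathcal N+\hbar\omega_c). \tag{2.2}
$$

*Proof.* The map $A$ is a bijection from $\mathcal S^\perp$ onto $\operatorname{Ran}(1-Q)$. Hence, for fixed $s$, the operator $-\frac{\hbar^2}2\Delta_{s'}+\frac12|(1-Q)Az|^2$ is a shifted harmonic oscillator. Its squared frequencies $\omega_j'^2$ are the eigenvalues of a compression of $\Omega^2$ of codimension $m$. Let $\mathcal N$ be this operator minus its lowest eigenvalue $\frac\hbar2\sum\omega_j'$. The bounds on $c_Q=\frac12(\operatorname{tr}\Omega-\sum\omega'_j)$ follow from Cauchy interlacing.

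In normal modes, $\langle\xi,(1-Q)Az\rangle=b+b^*$, where $b=\sum\xi_j'(\hbar\omega_j'/2)^{1/2}a_j$ and $|\xi'|\le|\xi|$. Now use $(b+b^*)^2\le4b^*b+2[b,b^*]$ and $b^*b\le\frac12|\xi|^2\mathcal N$. ∎

For small $\varepsilon>0$, put $I_j=(\omega_c(1+\varepsilon)^{-j},\omega_c(1+\varepsilon)^{1-j}]$ for $1\le j\le m$, where $m$ is the first integer with $\omega_c(1+\varepsilon)^{-m}\le\varepsilon$. Let $Q_\varepsilon$ be the projection onto the span of the vectors $\mathbf 1_{I_j}(\Omega)\Omega g$. Its rank is at most $C_*$, and it involves only frequencies above $\varepsilon/2$.

On each $I_j$, $\omega^2$ is constant up to a relative error $3\varepsilon$. Thus, for $Q=Q_\varepsilon$ and $s=(q,x)\in\mathcal S$, we have $|(1-Q)\Omega x|\le3\varepsilon|\Omega x|$. Moreover $|(1-Q)\Omega g|^2\le C\varepsilon$ by (1.2). It follows that

$$
|(1-Q)As|\le C\sqrt\varepsilon\,(|q|+|QAs|),\qquad |s|\le C_*(|q|+|QAs|)\qquad(s\in\mathcal S). \tag{2.3}
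$$

For $0\le\beta\le\beta_*$, define the closed set

$$
\mathcal E_\beta=\{s\in\mathcal S:\ q>q_1,\ U_Q(s)\le\beta\}.
$$

The Agmon length of a path in $\mathcal S$ is $\int\sqrt{2(U_Q)_+}\,|ds|$. Let $d(s)$ be the corresponding distance from $0$, and put $S_Q=\inf_{\mathcal E_0}d$. When $Q$ is the identity we write $S$ for $S_Q$.

**Lemma 2.2.** *Let $Q$ be $Q_\varepsilon$ or the identity, and let $\beta>0$ be small.*

*(i) There is $e\in\mathcal S$, with $q$-component $1$ and $|e|\le C$, such that $e\cdot\nabla U_Q\le-c$ and $|e\cdot s|\le C(1+q)$ on $\mathcal E_{\beta_*}$.*

*(ii) We have $c\le S_Q\le S\le S_*$, where $S_*$ does not depend on the bath, and $d\ge S_Q-C\beta^{3/2}$ on $\mathcal E_\beta$.*

*(iii) There is a piecewise $C^1$ path $\Gamma$ from $0$ to $\mathcal E_\beta$, meeting $\mathcal E_\beta$ only at its end, with Agmon length at most $S_Q+\beta^2$. Along $\Gamma$,*

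$$
q\le R_\beta:=q_1+(S_*+1)/\sqrt\beta,\qquad q^2+|QAs|^2\le C_\beta U_Q,
$$

*with $C_\beta$ independent of $\varepsilon$. If $Q=Q_\varepsilon$, the Euclidean length of $\Gamma$ is at most $C_*$.*

*(iv) If $Q=Q_\varepsilon$ and $\varepsilon\le\varepsilon(\beta)$, then $\int_\Gamma\sqrt{2U}\,|ds|\le S+2\beta^2$ and $S\le S_Q+C\beta^{3/2}$.*

*Proof.* (i) Put $e^0=(1,\mathbf 1_{(\omega_*,\infty)}(\Omega)g)$, so that $|Ae^0|^2\le C\omega_*$ and $|e^0|\le C/\omega_*$. Let $e$ be its projection on $\mathcal S$. On $\mathcal E_{\beta_*}$ we have $|QAs|\le C(1+q)$, and therefore

$$
e\cdot\nabla U_Q=V'(q)+\langle QAe^0,QAs\rangle\le(-c+C\sqrt{\omega_*})(1+q).
$$

We fix $\omega_*$ small. Next, $e\cdot s=e^0\cdot s$ is bounded by $C(|q|+|As|)$, and (2.3) gives the second claim.

(ii) From a point of $\mathcal E_\beta$, the ray in the direction $e$ reaches $\mathcal E_0$ within distance $C\beta$, hence with Agmon length at most $C\beta^{3/2}$. Projecting paths onto $\mathcal S$ gives $S_Q\le S$, and $U_Q\ge V$ gives $S_Q\ge c$. If $\omega_*$ is small, then $U((q_0+1)e^0)<0$, and the segment to this point gives $S\le S_*$.

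(iii) Stop an almost minimizing path when it first reaches $\mathcal E_\beta$. On its part in $\{q>q_1\}$ we have $U_Q\ge\beta$. Together with (2.1), this gives both pointwise bounds.

Choose $r=c\beta\le a$ so that segments from $0$ to points with $|s|\le r$ have Agmon length at most $\beta^2/2$. Replace the path, up to its last point with $|s|\le r$, by such a segment. If $Q=Q_\varepsilon$, then (2.3) gives $U_Q\ge c_*$ on the rest of the path. This bounds its Euclidean length.

(iv) By (2.3), $U\le(1+CC_\beta\varepsilon)U_Q$ along $\Gamma$. In particular $U\le2\beta$ at the endpoint, and we apply (ii) with the identity in place of $Q$. ∎

For $Q=Q_\varepsilon$ and $\varepsilon\le\varepsilon(\beta)$, we will use the weight

$$
F_\beta=(1-\beta^2)\big(\min(d,S_Q)-\beta^2\big)_+ .
$$

It satisfies $0\le F_\beta\le S$ and $\frac12|\nabla F_\beta|^2\le(1-\beta^2)(U_Q)_+$ almost everywhere. Moreover,

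$$
F_\beta=0\ \text{ for }|s|\le r,\qquad F_\beta\ge c\ \text{ for }|q|\ge a,\qquad F_\beta\ge S-C\beta^{3/2}\ \text{ on }\mathcal E_{2\beta}. \tag{2.4}
$$

**Proposition 2.3.** *For an admissible bath, $B(\nu)=2S$.*

*Proof.* Put $\mathcal I(z)=\int(\frac12|\dot z|^2+U(z))\,d\tau$. By Fourier transformation, $I_\nu(q)=\min_x\mathcal I(q,x)$, and the minimizer depends linearly and continuously on $q\in H^1$.

A path in (1.5) therefore lifts to a path $z_t$, continuous in $H^1$ and hence uniformly. The curve $z_0$ avoids $\mathcal E_0$. The curve $z_1$ meets it, because $U<0$ only in $\mathcal E_0$. At the first $t$ for which $z_t$ meets $\mathcal E_0$, we have $U(z_t)\ge0$ everywhere. Thus $\mathcal I(z_t)\ge\int\sqrt{2U}\,|\dot z_t|\ge2S$.

Conversely, take a polygonal path $\Gamma$ from $0$ to a point where $U<0$, with Agmon length at most $S+\delta$. Run it, starting at time $0$, with speed $(2U_++\delta')^{1/2}$, and extend it by constants on both sides. For small $\delta'$, the curves $z_t(\tau)=\Gamma(t-|\tau|)$, $t\ge0$, satisfy $\mathcal I(z_t)\le2S+4\delta$. Also $z_0=0$ and $\mathcal I(z_t)\to-\infty$. Their $q$-components give $B\le2S+4\delta$. ∎

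## 3. Estimates on approximate eigenfunctions

From now on $E$ is real and $|E|\le\sqrt\hbar$. It suffices to prove the inequalities of this section for $u\in C_c^\infty$, since they extend to the operator domain by density.

We first record Agmon's estimate [1] in the form we need.

**Lemma 3.1.** *Let $\mathcal H$ be a Schrödinger operator, essentially self-adjoint on $C_c^\infty$, with $\mathcal H\ge\frac12|p|^2+Y(s)-C_*\hbar$. Let $F(s)$ be bounded and locally Lipschitz, and let $\theta(s)\in[0,1]$ be Lipschitz. Suppose that, for some $\tau\in(0,1)$, we have $Y\ge\tau$ and $\frac12|\nabla F|^2\le(1-\tau)Y$ on $\{\theta>0\}$. Then*

$$
\|\theta e^{F/\hbar}\sqrt Y u\|+\|\theta e^{F/\hbar}pu\|\le C'\|\theta e^{F/\hbar}(\mathcal H-E)u\|+C'\|\mathbf 1_{\{\nabla\theta\ne0\}}e^{F/\hbar}u\|,
$$

*where $C'$ depends only on $\tau$ and $\|\nabla\theta\|_\infty$.*

*Proof.* With $w=\theta e^{F/\hbar}$,

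$$
\operatorname{Re}\langle w^2u,(\mathcal H-E)u\rangle=\langle wu,(\mathcal H-E)wu\rangle-\tfrac{\hbar^2}2\|u\nabla w\|^2 .
$$

Moreover $\frac{\hbar^2}2|\nabla w|^2\le(1-\frac\tau2)Yw^2+C'\mathbf 1_{\{\nabla\theta\neq0\}}e^{2F/\hbar}$. This controls $\|\sqrt Ywu\|$ and $\|p(wu)\|$, and hence $\|wpu\|$. ∎

The same identity gives, for a Lipschitz cutoff $\chi(s)$ on whose support $q$ is bounded above,

$$
\|\chi pu\|\le C_*\big(\|\mathbf 1_{\operatorname{supp}\chi}u\|+\|(H-E)u\|\big). \tag{3.1}
$$

In the rest of this section $\|u\|\le1$ and $\gamma:=\|(H-E)u\|\le1$. Our goal is the following estimate, in which $R_0$ is the constant of Lemma 3.3 below.

**Proposition 3.2.** *For every $\delta>0$ there are $\beta_0,c_\delta>0$ with the following property. Let $Q=Q_\varepsilon$ with $\varepsilon$ small enough, let $R_2>R_0$, and put $G=(\mathcal E_{\beta_0}\cup\{q\ge R_0\})\cap\{q\le R_2\}$. Then*

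$$
\|\mathbf 1_Gu\|\le e^{-(S+c_\delta)/\hbar}+e^{\delta/\hbar}\sqrt\gamma .
$$

The square root is responsible for the exponent $2S$. The strict gain $c_\delta$, which does not depend on $\varepsilon$, will force the decay.

### 3.1. The far region

**Lemma 3.3.** *There is $R_0>q_0$, independent of the bath, such that for every $R_2>R_0$,*

$$
\|\mathbf 1_{\{R_0-1\le q\le R_2\}}u\|\le C_*\,\mathfrak r,\qquad \mathfrak r:=\sqrt{\gamma/\hbar}+e^{-(S_*+1)/\hbar}.
$$

*Proof.* We separate the unstable normal mode, as in [19], and then use the energy method of [10, 13].

**The unstable mode.** For $q\ge q_2$ we have $V=V_\infty:=V_*-\frac K2(q-q_*)^2$. Define $\lambda>0$ by $\lambda^2+\Sigma_\nu(\lambda)=K$, so that $c\le\lambda\le C$. Put $b=\Omega^2(\Omega^2+\lambda^2)^{-1}g$ and $e_\infty=(1,b)$. Then $|e_\infty|\le C$. A direct computation shows that $e_\infty$ is an eigenvector, with eigenvalue $-\lambda^2$, of the Hessian of $V_\infty+\frac12|Az|^2$. By interlacing with $\Omega^2$, the square roots of the other eigenvalues have sum at least $\operatorname{tr}\Omega$.

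Put $Z=e_\infty\cdot(z-(q_*,q_*g))/|e_\infty|$. The Hamiltonian with potential $V_\infty$ is then

$$
H_\infty=-\tfrac{\hbar^2}2\partial_Z^2-\tfrac{\lambda^2}2Z^2+\Lambda,\qquad\Lambda\ge V_*,
$$

where $\Lambda$ acts in the orthogonal variables.

**Forbidden sets.** Apply Lemma 2.1 to the projection onto $\Omega^{-1}b$. The slow variables are then $(q,Z)$. Put $\varsigma=1+b\cdot g=K/\lambda^2$. We have $b\cdot(x-qg)=|e_\infty|Z-\varsigma(q-q_*)$ and $|\Omega^{-1}b|^2\le(\varsigma-1)/\lambda^2$. So the effective potential $Y$ satisfies

$$
Y\ge V(q)+\frac K2\Big(1+\frac1\varsigma\Big)\Big(q-q_*-\frac{|e_\infty|Z}\varsigma\Big)^2 .
$$

Hence, on $\mathcal C=\{Y\le1\}$, either $|q|+|Z|\le C$, or $q\ge1$ and $cq\le Z\le Cq$.

Let $X$ be a set at distance at least $L\ge2$ from $\mathcal C$. Lemma 3.1, with $F=\min(\operatorname{dist}(\cdot,\mathcal C)-L,0)$ and $\theta=\min(\operatorname{dist}(\cdot,\mathcal C),1)$, gives

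$$
\|\mathbf 1_Xu\|+\|\mathbf 1_X\hbar\partial_qu\|\le C(\gamma+e^{-(L-1)/\hbar}). \tag{3.2}
$$

Let $w=\theta_2(q)u$, where $\theta_2$ is a smooth cutoff that vanishes for $q\le q_2$ and equals $1$ for $q\ge q_2+1$. For large $R$, (3.2) shows that $f=(H_\infty-E)w$ satisfies

$$
\|\mathbf 1_{\{Z\ge R\}}f\|\le C(\gamma+e^{-cR/\hbar}).
$$

**The energy method.** For $Z>0$ set $\rho=Z^2/2$, $\rho_0=R^2$, $y=\rho^{1/4}w$ and $\mu=\Lambda-E\ge-C$. With $|\cdot|$ denoting the norm in the orthogonal variables,

$$
-\hbar^2y''+\Big(\frac\mu\rho-\lambda^2\Big)y=f_1+\frac{3\hbar^2}{16\rho^2}y,\qquad f_1=\rho^{-3/4}f .
$$

On $\rho\ge\rho_0/2$ we have $\int|y|^2/\rho\le C$ and $\int\rho|f_1|^2\le C(\gamma+e^{-cR/\hbar})^2$. Pairing the equation with a cutoff times $y/\rho$ gives $\int_{\rho_0}^\infty|\hbar y'|^2/\rho\le C$.

Let $\phi=-\frac{\kappa}{2\rho_0}(2\rho_0-\rho)_+^2$, with $\kappa>0$ a small constant. Let $\zeta$ be a cutoff that rises from $0$ to $1$ on $[\rho_0,\rho_0+1]$, and put $v=\zeta e^{\phi/\hbar}y$. Then

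$$
-\hbar^2v''+2\hbar\phi'v'+\Big(\frac\mu\rho-\lambda^2-\phi'^2\Big)v=f_2+\Big(\frac{3\hbar^2}{16\rho^2}-\hbar\phi''\Big)v=:f_3,
$$

where $f_2=e^{\phi/\hbar}\big(\zeta f_1-\hbar^2(2\zeta'y'+\zeta''y)\big)$. Set

$$
\mathcal F=|\hbar v'|^2+\langle(\lambda^2+\phi'^2-\mu/\rho)v,v\rangle,\qquad k=1-\frac{\rho_0}{2\rho}.
$$

Since $\phi'\ge0$,

$$
(k\mathcal F)'\ge k'\big(|\hbar v'|^2+\lambda^2|v|^2\big)-(k/\rho)'\langle\mu v,v\rangle+2k\phi'\phi''|v|^2-2k\operatorname{Re}\langle f_3,v'\rangle .
$$

For $\rho\ge\rho_0$ we have $k'=\rho_0/(2\rho^2)$, $0\le-(k/\rho)'\le\rho^{-2}$, $\phi'\le\kappa$ and $|\phi''|\le8\kappa k'$. For $\kappa$ small and $R$ large, it follows that

$$
(k\mathcal F)'\ge c\rho^{-2}\big(|\hbar v'|^2+|v|^2\big)-2\hbar^{-1}|f_2|\,|\hbar v'| .
$$

We integrate this inequality. Since $\phi\le0$ everywhere and $\phi\le-c\rho_0$ on $[\rho_0,\rho_0+1]$, we obtain

$$
\int_{2\rho_0}^\infty\rho^{-2}|y|^2\,d\rho\le C_R\,\hbar^{-1}(\gamma+e^{-cR/\hbar}).
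$$

Fix $R$ so large that $cR\ge2S_*+3$. This gives the required bound for $w$ on every strip $\{2R\le Z\le R_3\}$. Choose $R_0$ large, and then $R_3$ large in terms of $R_2$. The part of $\{R_0-1\le q\le R_2\}$ outside this strip is at distance at least $S_*+2$ from $\mathcal C$, and (3.2) applies to it. ∎

### 3.2. A convex weight

Let $Q=Q_\varepsilon$, $\varrho=-U_Q$ and $\mathcal D=\mathcal E_{\beta_*}\cap\{q\le R_0+1\}$. By Lemma 2.2, the quantities $|\varrho|$, $|\nabla\varrho|$, $\|\nabla^2\varrho\|$ and $|e\cdot s|$ are at most $C$ on $\mathcal D$. Moreover $e\cdot\nabla\varrho\ge c$, so $|\nabla\varrho|\ge c$.

**Lemma 3.4.** *There are constants $M,N$, independent of $\varepsilon$ and of the bath, such that, after decreasing $\beta_*$, the function*

$$
\varphi=\varrho\,\exp\big(N(1+M\varrho)^{3/4}+M\,e\cdot s\big)
$$

*satisfies*

$$
\nabla\varphi\cdot\nabla\varrho+\nabla^2\varphi(\xi,\xi)\ge c\qquad\text{on }\mathcal D,\ \text{ for all }|\xi|^2\le2\varrho_+ . \tag{3.3}
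$$

*Proof.* Write $\varphi=h(\varrho)e^{Me\cdot s}$, with $h=\varrho e^{\vartheta(t)}$, $t=M\varrho$ and $\vartheta=N(1+t)^{3/4}$. For $t\ge0$ we have $t\vartheta''\ge-\vartheta'/4$, and hence $h'\ge1$ and $h''\ge0$.

Put $\xi_1=\nabla\varrho\cdot\xi$ and $\xi_2=e\cdot\xi$. The left side of (3.3) is $e^{Me\cdot s}\Theta$, where

$$
\Theta=h'|\nabla\varrho|^2+Mh\,e\cdot\nabla\varrho+h'\nabla^2\varrho(\xi,\xi)+h''\xi_1^2+2Mh'\xi_1\xi_2+M^2h\,\xi_2^2 .
$$

First let $0\le t\le t_0$, where $t_0$ is a small constant. We have

$$
|2Mh'\xi_1\xi_2|\le4t_0h'|\nabla\varrho||e|,\qquad|h'\nabla^2\varrho(\xi,\xi)|\le Ct_0h'/M .
$$

The other terms are nonnegative. We can thus fix $t_0$ so that $\Theta\ge\frac12h'|\nabla\varrho|^2$ for all $M\ge1$ and all $N$.

Now let $t\ge t_0$, and fix $N$ so that $t\vartheta'\ge4$ in this range. Put $\ell=h'/h=M(1/t+\vartheta')$, whose derivative $\ell'$ with respect to $\varrho$ is negative. Completing the square in $\xi_2$ and using $\xi_1^2\le2\varrho|\nabla\varrho|^2$, we get

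$$
\Theta/h\ge(\ell+2\varrho\ell')|\nabla\varrho|^2-C\varrho\,\ell+cM .
$$

Here $\ell+2\varrho\ell'=M(\vartheta'+2t\vartheta''-1/t)\ge M\vartheta'/4$ and $\ell\le\frac54M\vartheta'$. Therefore

$$
\Theta/h\ge M\vartheta'(c-C\varrho)+cM .
$$

The first term is nonnegative unless $\varrho\ge c/C$. In that case $\vartheta'\le CNM^{-1/4}$. For $M$ large, we conclude that $\Theta\ge cMh/2\ge ct_0/2$.

Finally, if $-\beta_*\le\varrho<0$, then $\xi=0$, and (3.3) holds by continuity once $\beta_*$ is small. ∎

**Lemma 3.5.** *For small enough $\alpha>0$ and $\varepsilon>0$, and all $v\in C_c^\infty$ supported in $\mathcal D$,*

$$
\sqrt{\alpha\hbar}\,\|e^{\alpha\varphi/\hbar}v\|\le C\|e^{\alpha\varphi/\hbar}(H-E)v\| .
$$

*Proof.* We have $e^{\alpha\varphi/\hbar}(H-E)e^{-\alpha\varphi/\hbar}=\mathcal A+i\alpha\mathcal B$, where

$$
\mathcal A=H-E-\tfrac{\alpha^2}2|\nabla\varphi|^2,\qquad\mathcal B=\tfrac12(\nabla\varphi\cdot p+p\cdot\nabla\varphi).
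$$

Their commutator is

$$
\tfrac i\hbar[\mathcal A,\mathcal B]=p\cdot\nabla^2\varphi\,p+\nabla\varphi\cdot\nabla\varrho-\langle(1-Q)A\nabla\varphi,(1-Q)Az\rangle+\alpha^2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\tfrac{\hbar^2}4\Delta_s^2\varphi .
$$

By (2.2) and (2.3), the third term is bounded as a form by $C\sqrt\varepsilon\,(\mathcal N+1)$.

Let $\lambda_-(s)\ge0$ be the negative part of the lowest eigenvalue of $\nabla^2\varphi$. By (3.3), $\nabla\varphi\cdot\nabla\varrho-2\varrho\lambda_-\ge c$. Put $\mu=2\lambda_-+2\tau$, with $\tau>0$ a small constant. Then, for every $\xi\in\mathcal S$,

$$
\nabla\varphi\cdot\nabla\varrho+\nabla^2\varphi(\xi,\xi)+\mu\big(\tfrac12|\xi|^2-\varrho\big)\ge\tfrac c2+\tau|\xi|^2 .
$$

The function $\mu$ is bounded by $C$ and has Lipschitz constant at most $C_*$. Let $w=e^{\alpha\varphi/\hbar}v$. By Lemma 2.1 and an integration by parts,

$$
\langle w,\tfrac i\hbar[\mathcal A,\mathcal B]w\rangle+\operatorname{Re}\langle\mu w,\mathcal Aw\rangle\ge\big(c-C\alpha^2-C\sqrt\varepsilon-C_*\sqrt\hbar\big)\big(\|w\|^2+\|pw\|^2+\langle w,\mathcal Nw\rangle\big).
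$$

Consequently,

$$
\|(\mathcal A+i\alpha\mathcal B)w\|^2\ge\|\mathcal Aw\|^2+\alpha\hbar\big(c\|w\|^2-C\|w\|\|\mathcal Aw\|\big)\ge c\,\alpha\hbar\|w\|^2 .\qquad∎
$$

### 3.3. Proof of Proposition 3.2

Let $\beta$ be small and put $X=\{q_1<q\le R_0+1,\ \beta\le U_Q\le2\beta\}$. The ratio $\varphi/\varrho$ lies between two positive constants. So there are constants $c_1>0$ and $c_2\in(0,\frac12)$ such that, with $\beta_0=c_2\beta$,

$$
\varphi\le-2c_1\beta\ \text{ on }X,\qquad\varphi\ge-c_1\beta\ \text{ on }\mathcal E_{\beta_0}\cap\mathcal D .
$$

Set $\mathcal X=\|\mathbf 1_{\mathcal E_{\beta_0}\cap\{q\le R_0\}}u\|$ and $L=S-C\beta^{3/2}$, with the constant of (2.4).

Apply Lemma 3.1 with $F=\min(F_\beta-L,0)$, which vanishes on $X$. Take for $\theta$ a cutoff that vanishes on $\{|s|\le r/2\}\cup\mathcal E_{\beta_0/2}\cup\{q\ge R_0+2\}$ and equals $1$ outside $\{|s|\le r\}\cup\mathcal E_{\beta_0}\cup\{q>R_0+1\}$. Together with Lemma 3.3, this gives

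$$
\|\mathbf 1_Xu\|+\|\mathbf 1_Xpu\|\le C_*\big(e^{-L/\hbar}+\mathcal X+\mathfrak r\big).
$$

Next apply Lemma 3.5 to $\chi u$, where $\chi$ is a smooth cutoff equal to $1$ on $\mathcal E_\beta\cap\{q\le R_0\}$ and supported in $\mathcal E_{2\beta}\cap\{q\le R_0+1\}$. The commutator $[H,\chi]u$ is supported in $X\cup\{R_0\le q\le R_0+1\}$. On the second set we use Lemma 3.3 and (3.1). We obtain

$$
\sqrt\hbar\,\mathcal X\le C_*e^{C_1\alpha/\hbar}\,\mathfrak r+C_*e^{-c_1\alpha\beta/\hbar}\big(e^{-L/\hbar}+\mathcal X\big),
$$

with $C_1$ independent of $\alpha,\beta,\varepsilon$. The last $\mathcal X$ is absorbed by the left side.

Choose $\alpha$ with $C_1\alpha\le\frac12\min(\delta,1)$. Then choose $\beta$ with $C\beta^{3/2}\le c_1\alpha\beta/2$, and finally take $\varepsilon\le\varepsilon(\beta)$ small. Adding the estimate of Lemma 3.3 proves the proposition with $c_\delta=\frac14\min(c_1\alpha\beta,1)$. ∎

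## 4. The confined problem

In this section $\beta$ is a new small parameter and $Q=Q_\varepsilon$, with $\varepsilon\le\varepsilon(\beta)$. Put $R=\max(R_\beta,R_0+2)$ and

$$
W=(\beta-U_Q)_+\mathbf 1_{\{q>q_1\}}+(q-R)_+^2,\qquad H_W=H+W,\qquad Y=U_Q+W .
$$

Then $0\le W\le Cq^2$, $Y\ge\beta$ for $q\ge q_1$, and $Y\ge c_*|s|^2$ by (2.3).

For $0<\sigma<\varepsilon/2$, call a mode *soft* if $\omega_k\le\sigma$ and *hard* otherwise. The variable $s$ involves no soft mode. Let $H_W^h$ and $H_c^h$ be obtained from $H_W$ and $H_c$ by setting the soft coordinates to zero and omitting their kinetic and zero-point energies. Then

$$
H_\bullet=H_\bullet^h+\mathcal N_{\rm soft}+q\Phi,\qquad\Phi=-\sum_{\rm soft}g_k\omega_k^2x_k\qquad(\bullet=W,c), \tag{4.1}
$$

where $\mathcal N_{\rm soft}\ge0$ is the free Hamiltonian of the soft modes.

The hard operators have the form (1.1) for a smaller bath, with the additional potential $\frac12\kappa_\sigma q^2$, where $\kappa_\sigma=\nu((0,\sigma])\le C\sigma$. So Lemma 2.1 applies to them. All four operators have compact resolvent and a positive ground state. Their ground energies are bounded in absolute value by $C_*\hbar$, by Lemma 2.1 and a product of Gaussians as trial state.

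Let $\psi$ and $\psi_c$ be the normalized ground states of $H_W^h$ and $H_c^h$, with energies $E_W^h$ and $E_c^h$. Let $\mathcal P$ and $\mathcal P_c$ be the projections onto them, tensored with the identity in the soft variables. All estimates below are uniform in $\sigma$.

We apply Lemma 3.1 with a cutoff near $s=0$, and with $F=F_\beta$ or $F=\max\big(F_\beta,\min(\sqrt\beta(q-q_1),L)\big)$. For $\mathcal H=H_W$ or $H_W^h$, we get

$$
\|e^{F/\hbar}(1+|q|)v\|+\|\mathbf 1_{\{|q|\ge a\}}e^{F/\hbar}pv\|\le C_*\|v\|+C_*\|e^{F/\hbar}(\mathcal H-E)v\|, \tag{4.2}
$$

with $C_*$ independent of $L$.

Similarly, Lemma 3.1 with $Q=0$ and $Y=V_c$ shows that $\psi_0$, $\psi_c$ and their derivatives $\hbar\partial_q$ have norm at most $e^{-c/\hbar}$ on $\{|q|\ge a\}$. Let $\theta_a(q)$ be a smooth cutoff equal to $1$ on $[-a,a]$ and supported in $[-2a,2a]$. On its support the operators $H$, $H_c$ and $H_W$ coincide. Hence, for a constant $c_0>0$,

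$$
\|\psi_0-\theta_a\psi_0\|+\|(H-E_0)\theta_a\psi_0\|+\|(H_W-E_0)\theta_a\psi_0\|\le e^{-c_0/\hbar}. \tag{4.3}
$$

**Lemma 4.1.** *We have $\|\mathbf 1_{\mathcal E_{2\beta}}\psi\|\ge e^{-(S+\beta)/\hbar}$.*

*Proof.* For $y\in\mathcal S$, put $\psi_y=\psi(\cdot-y)$. Define the averaged Hopf–Cole transform

$$
w(y)=\hbar\int\big(\log\psi(z)-\log\psi(z+y)\big)\psi(z)^2dz=\frac\hbar2\operatorname{Ent}(\psi_y^2\,|\,\psi^2).
$$

For fixed $n$ and $\hbar$, $\psi$ has Gaussian decay, and Harnack's inequality shows that $\nabla\log\psi$ grows at most linearly. We may therefore differentiate under the integral. Since $\int\psi_y^2\nabla\log\psi_y=0$, we find

$$
\nabla w(y)=\hbar\int\psi_y^2\,\nabla_s\log(\psi_y/\psi).
$$

Let $\mathcal U$ be the potential of $H_W^h$, without the zero-point constant. The Cauchy–Schwarz inequality and the ground state representation give

$$
\tfrac12|\nabla w(y)|^2\le\langle\psi_y,(H_W^h-E_W^h)\psi_y\rangle=\int\big(\mathcal U(z+y)-\mathcal U(z)\big)\psi^2dz .
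$$

By Lemma 2.1, the expectations of $|s|^2$ and $\mathcal N$ in $\psi$ are at most $C_*\hbar$. Now $\mathcal U=Y(s)+\frac12\kappa_\sigma q^2+\frac12|(1-Q)Az|^2$, where $A$ refers to the hard modes, and $|\nabla Y|\le C_*(1+|s|)$. Using (2.2) for the cross term, we obtain the eikonal inequality

$$
\tfrac12|\nabla w(y)|^2\le U(y)+W(y)+C_*\sqrt\hbar\qquad\text{for }|y|\le C_* .
$$

We integrate it along the path $\Gamma$ of Lemma 2.2, on which $W=0$. At the endpoint $y$ we get $w(y)\le S+3\beta^2$.

A ball of radius $c_*$ around this endpoint lies in $\mathcal E_{2\beta}$. So the measure $\psi_y^2$ gives $\mathcal E_{2\beta}$ mass at least $1-C_*\hbar$. We conclude by the entropy inequality $m_1(O)\log(1/m_2(O))\le\operatorname{Ent}(m_1|m_2)+\log2$. ∎

The next lemma replaces the missing spectral gap.

**Lemma 4.2.** *For small $\sigma$,*

$$
H_c^h-E_c^h\ge c\hbar\sigma(1-\mathcal P_c),\qquad H_c-E_0\ge c\hbar\sigma(1-\mathcal P_c)-C\sigma^2 .
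$$

*Proof.* We use two results of Brascamp and Lieb [4, Theorems 6.1 and 4.1]. If a potential has Hessian at least $\mu^2$, its ground state is $e^{-\mu|z|^2/2\hbar}$ times a log-concave function. The square of this ground state then satisfies a Poincaré inequality with constant $\hbar/2\mu$. Thus the spectral gap is at least $\hbar\mu$.

In the hard variables, $|x|\le\sigma^{-1}(|Az|+C|q|)$. So the potential of $H_c^h$ has Hessian at least $c\sigma^2$, which gives the first inequality.

Let $V_c''\ge k>0$. Adding $tq+t^2/2k$ to the potential of $H_c^h$ gives a function that is jointly convex in $(z,t)$. By Trotter's formula and Prékopa's theorem that marginals of log-concave functions are log-concave [20], the corresponding ground energy is convex in $t$. Its derivative at $0$ is $\bar q=\langle\psi_c,q\psi_c\rangle$, and $|\bar q|\le C$. Therefore

$$
H_c^h+tq\ge E_c^h+t\bar q-t^2/2k .
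$$

Use this with $t=2\Phi$ in (4.1):

$$
H_c-E_c^h\ge\tfrac12(H_c^h-E_c^h)+\mathcal N_{\rm soft}+\bar q\,\Phi-\Phi^2/k .
$$

We have $\mathcal N_{\rm soft}+\bar q\Phi=\mathcal N'-\frac12\kappa_\sigma\bar q^2$, where $\mathcal N'\ge0$ is the soft oscillator centred at $\bar qg$. As in (2.2),

$$
\Phi^2\le2\kappa_\sigma(2\mathcal N'+\hbar\sigma)+2\kappa_\sigma^2\bar q^2\le C\sigma\mathcal N'+C\sigma^2 .
$$

Finally, the product of $\psi_c$ with the ground state of $\mathcal N'$ shows that $E_0\le E_c^h-\frac12\kappa_\sigma\bar q^2$. Hence $H_c-E_0\ge\frac12(H_c^h-E_c^h)-C\sigma^2$. ∎

**Proposition 4.3.** *For every $c_1>0$ there is $c_2>0$ such that the following holds for $\beta$ small enough and $\varepsilon\le\varepsilon(\beta)$. Suppose that $v\in D(H_W)$ vanishes on $\mathcal E_{2\beta}$ and that*

$$
\|v\|\le1,\qquad\|(H_W-E)v\|\le e^{-(S+c_1)/\hbar},\qquad|E-E_0|\le e^{-c_1/\hbar}.
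$$

*Then $\|v\|\le e^{-c_2/\hbar}$.*

*Proof.* **The hard modes are in their ground state.** By (4.2) with $F=F_\beta\le S$ and by (2.4), the functions $v,pv,\psi,p\psi$ have norm at most $C_*e^{-c/\hbar}$ on $\{|q|\ge a\}$. The trial state $\theta_a\psi_c$ gives $E_W^h\le E_c^h+e^{-c/\hbar}$.

It follows that there is $c_3\in(0,c_1)$, independent of $\beta,\varepsilon,\sigma$, such that the four quantities

$$
\|v-\theta_av\|,\quad\langle\theta_av,(H_c-E_0)\theta_av\rangle,\quad\|\psi-\theta_a\psi\|,\quad\langle\theta_a\psi,(H_c^h-E_c^h)\theta_a\psi\rangle
$$

are at most $e^{-2c_3/\hbar}$. Take $\sigma=e^{-c_3/\hbar}$. By Lemma 4.2, both $\|(1-\mathcal P_c)v\|^2$ and $\|\mathcal P-\mathcal P_c\|^2$ are at most $C\sigma/\hbar$. Thus

$$
\|(1-\mathcal P)v\|\le C\sqrt{\sigma/\hbar}.
$$

**This bound persists under the barrier.** By (4.1),

$$
(H_W-E)(1-\mathcal P)v=(1-\mathcal P)(H_W-E)v-[q,\mathcal P]\,\Phi v .
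$$

Estimate (4.2) for $\psi$ gives $\|e^{F_\beta/\hbar}[q,\mathcal P]\|\le C_*$. Next, $\Phi=-\langle\xi,Az\rangle-\kappa_\sigma q$, where $\xi=\mathbf 1_{(0,\sigma]}(\Omega)\Omega g$ is orthogonal to $\operatorname{Ran}Q$ and $|\xi|^2=\kappa_\sigma$. So (2.2) gives $\|\Phi v\|^2\le C_*\sigma$. Applying (4.2) to $(1-\mathcal P)v$, we obtain

$$
\|e^{F_\beta/\hbar}(1-\mathcal P)v\|\le C_*\big(\sqrt{\sigma/\hbar}+e^{-c_1/\hbar}\big)\le e^{-c_3/(3\hbar)} .
$$

**Conclusion.** On $\mathcal E_{2\beta}$ we have $\mathcal Pv=-(1-\mathcal P)v$. Since $\mathcal Pv$ is the product of $\psi$ with a function of the soft variables, (2.4) gives

$$
\|\mathbf 1_{\mathcal E_{2\beta}}\psi\|\,\|\mathcal Pv\|\le e^{-(S-C\beta^{3/2}+c_3/3)/\hbar}.
$$

By Lemma 4.1, $\|\mathcal Pv\|\le e^{-c_3/(4\hbar)}$ when $\beta$ is small. The proposition follows with $c_2=c_3/5$. ∎

## 5. Asymptotic behavior of the survival probability

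We now prove Theorem 1.1, using $B=2S$. Since $\delta$ is arbitrary, we may assume it small and replace it by a fixed multiple. We pass from spectral to dynamical estimates through the following standard fact.

**Lemma 5.1.** *Let $J$ be an interval and $M$ a bounded operator. Suppose that $\|M\mathbf 1_I(H)\|\le\kappa$ for every interval $I\subset J$ of length at most $\hbar/T$. Then, for $u\in\operatorname{Ran}\mathbf 1_J(H)$ and any $t_0$,*

$$
\frac1T\int_{t_0}^{t_0+T}\|Me^{-itH/\hbar}u\|^2dt\le C\kappa^2\|u\|^2 .
$$

*Proof.* Take a Schwartz function $\phi$ with $|\phi|\ge1$ on $[0,1]$ and Fourier transform supported in $[-\frac12,\frac12]$. Cut $J$ into consecutive intervals $I_j$ of length $\hbar/T$, the last one possibly shorter. The functions

$$
t\mapsto\phi\big((t-t_0)/T\big)\,Me^{-itH/\hbar}\mathbf 1_{I_j}(H)u
$$

have squared $L^2$ norms at most $CT\kappa^2\|\mathbf 1_{I_j}(H)u\|^2$. Their Fourier supports have bounded overlap. Plancherel's theorem gives the result. ∎

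**Survival: proof of (i).** Let $\beta_0$ be given by Proposition 3.2. Define $W$ with $\beta\le\beta_0$ so small that the loss $C\beta^{3/2}$ in (2.4) is at most $\delta/2$. Let $J=[-\sqrt\hbar,\sqrt\hbar]$.

For the bounded weights of (4.2), put $\kappa=\|e^{F/\hbar}\mathbf 1_J(H_W)\|$. The range of $\mathbf 1_J(H_W)$ is invariant under $H_W$, so (4.2) with $E=0$ gives $\kappa\le C_*+C_*\sqrt\hbar\,\kappa$. Hence $\kappa\le C_*$. Letting $L\to\infty$,

$$
\big\|e^{\max(F_\beta,\sqrt\beta(q-q_1))/\hbar}\,\mathbf 1_J(H_W)\big\|\le C_* . \tag{5.1}
$$

Set

$$
u(t)=e^{-itH/\hbar}\mathbf 1_J(H)\psi_0,\qquad\tilde u(t)=e^{-itH_W/\hbar}\mathbf 1_J(H_W)\psi_0 .
$$

By (4.3), both $u(0)$ and $\tilde u(0)$ are exponentially close to $\psi_0$. The support of $W$ lies in $\mathcal E_\beta\cup\{q\ge R\}$. So (5.1) gives, for $R_2$ large and all $t$,

$$
\|W\tilde u\|\le e^{-(S-\delta)/\hbar},\qquad\|\mathbf 1_{\{q>R_2\}}W\tilde u\|\le e^{-3S_*/\hbar},\qquad\|\mathbf 1_{\{q>q_0\}}\tilde u\|\le C_*e^{-c/\hbar}.
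$$

The part of $\operatorname{supp}W$ in $\{q\le R_2\}$ is contained in $G$. Therefore

$$
\hbar\,\Big|\frac d{dt}\langle\tilde u,u\rangle\Big|=|\langle W\tilde u,u\rangle|\le e^{-(S-\delta)/\hbar}\|\mathbf 1_Gu\|+e^{-3S_*/\hbar}.
$$

Let $T=e^{(2S-8\delta)/\hbar}$. For an interval $I\subset J$ of length at most $\hbar/T$, Proposition 3.2 gives $\|\mathbf 1_G\mathbf 1_I(H)\|\le2e^{\delta/\hbar}T^{-1/2}$. By Lemma 5.1 and the Cauchy–Schwarz inequality,

$$
\int_0^T\|\mathbf 1_Gu\|\,dt\le Ce^{\delta/\hbar}\sqrt T=Ce^{(S-3\delta)/\hbar}.
$$

Thus $\langle\tilde u,u\rangle$ stays exponentially close to $1$ on $[0,T]$. Both vectors have norm at most $1$, so $u$ stays exponentially close to $\tilde u$. Since $\tilde u$ is concentrated in $\{q\le q_0\}$, this proves (i).

**Decay: proof of (ii).** Take $\beta_0,c_\delta$ from Proposition 3.2, with $R_2=R_0+3$. Put $c_1=\frac12\min(c_\delta,\delta,c_0)$. Choose $\beta\le\beta_0/8$ as in Proposition 4.3, and then $\varepsilon$ small enough for both propositions.

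Let $J=[E_0-e^{-c_1/\hbar},E_0+e^{-c_1/\hbar}]$ and $T\ge e^{(2S+4\delta)/\hbar}$. Let $I\subset J$ be an interval of length at most $\hbar/T$, let $E\in I$, and let $u\in\operatorname{Ran}\mathbf 1_I(H)$ be a unit vector. Proposition 3.2 gives

$$
\|\mathbf 1_Gu\|\le2e^{-(S+2c_1)/\hbar}.
$$

Take a smooth cutoff $\chi(s)$ that vanishes on $\mathcal E_{\beta_0/4}\cup\{q\ge R_0+2\}$ and equals $1$ outside $\mathcal E_{\beta_0/2}\cup\{q\ge R_0+1\}$. Then $v=\chi u$ vanishes on $\mathcal E_{2\beta}$, and $Wv=0$. By (3.1),

$$
\|(H_W-E)v\|\le C_*\big(\|\mathbf 1_Gu\|+\hbar/T\big)\le e^{-(S+c_1)/\hbar}.
$$

Proposition 4.3 yields $\|v\|\le e^{-c_2/\hbar}$. Since $\chi=1$ on $\{q\le q_0\}\setminus G$, we have shown that

$$
\|\mathbf 1_{\{q\le q_0\}}\mathbf 1_I(H)\|\le e^{-c_2/\hbar}+2e^{-S/\hbar}.
$$

By (4.3), $\|\psi_0-\mathbf 1_J(H)\psi_0\|\le Ce^{-c_1/\hbar}$. Lemma 5.1 now gives (ii). ∎

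## 6. The case of a continuous bath

We prove Theorem 1.2. By Theorem 1.1, $\hbar\log T_{1/2}(\hbar,\nu_n)-B(\nu_n)$ tends to $0$ as $\hbar\to0$, uniformly in $n$. It remains to show that $B(\nu_n)\to B(\nu)$.

We have $\Sigma_{\nu_n}(\zeta)\le\eta|\zeta|$. For $|\zeta|$ bounded away from zero, the functions $\omega\mapsto\zeta^2/(\zeta^2+\omega^2)$ are bounded and equicontinuous. Hence $\Sigma_{\nu_n}\to\Sigma_\nu$ uniformly on $\mathbb R$.

Fix a small $\kappa>0$, put $V_\pm=V\pm\kappa q^2$, and indicate the potential in the notation. The level (1.5) is monotone with respect to the functional. So, for large $n$,

$$
B(\nu_n;V_-)\le B(\nu;V)\le B(\nu_n;V_+).
$$

The potentials $V_\pm$ satisfy (1.3), (1.4) and (2.1), with uniform constants. Take the path of Lemma 2.2(iii), with $Q$ the identity, for one of the three potentials. Along this path, changing to another of them multiplies $U$ by at most $1+2C_\beta\kappa$. Arguing as in Lemma 2.2(iv) and using Proposition 2.3, we get

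$$
|B(\nu_n;V_\pm)-B(\nu_n;V)|\le C\,C_\beta\,\kappa+C\beta^{3/2}
$$

for $\kappa$ small in terms of $\beta$, uniformly in $n$. We let $n\to\infty$, then $\kappa\to0$, and finally $\beta\to0$. ∎

## 7. An example and some remarks

**Example 7.1 (cubic potential with Ohmic friction).** Let $V=\frac12q^2-\frac13q^3$ on an arbitrarily large interval containing $[0,2]$, continued outside so that (1.3)–(1.4) hold. Take

$$
\omega_k=\frac{k\omega_c}n,\qquad g_k^2\omega_k^2=\frac{2\eta\,\omega_c}{\pi n},\qquad1\le k\le n .
$$

These baths are admissible. They converge to the Ohmic bath with spectral density $\eta\omega$ on $(0,\omega_c]$, for which

$$
\Sigma_\nu(\zeta)=\frac{2\eta}\pi|\zeta|\arctan\frac{\omega_c}{|\zeta|}.
$$

Theorem 1.2 gives the Caldeira–Leggett exponent for every $\eta>0$. By (1.5), this exponent is nondecreasing in $\eta$ and in $\omega_c$. It is at least the frictionless value $2\int_0^{3/2}\sqrt{2V}\,dq=6/5$.

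**Remark 7.2.** The initial state enters only through (4.3). Theorem 1.1 therefore holds for every state that is exponentially close to an approximate eigenfunction of $H$ supported in $\{|q|\le2a\}$, with energy $E_0$ and exponentially small error.

**Remark 7.3.** Our results concern the exponent at zero temperature, and the decay in Theorem 1.1(ii) is proved for time averages. The prefactor, the exponential form of the decay law, positive temperature and sub-Ohmic baths are not treated here.
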